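\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathcal C}}
\newcommand{\Zc}{{\mathcal Z}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\ot}{\otimes}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\Vect}{{\rm Vec}}
\newcommand{\THH}{{\rm THH}}
\newcommand{\HH}{{\rm HH}}

\begin{document}

\title[Weak fusion rings of rank two]
{Categorification of weak fusion rings of rank two in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a pivotal fusion category of rank two over an algebraically
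closed field of odd characteristic has fusion rule $X^2=1$ or $X^2=1+X$.
We then determine which weak fusion rings of rank two have a pivotal
categorification in a given odd characteristic. We also obtain partial
results for non-pivotal categories and in characteristic two. The proofs
use the algebraic $K$-theory spectrum of a fusion category.
\end{abstract}

\maketitle

\section{Introduction}

Our purpose here is to extend to positive characteristic the theorem of
Etingof and Gelaki \cite{EG} on the weak fusion rings $S_{a,b}$, which
have basis $1,X$ and relation $X^2=a+bX$. That theorem lists the pairs
$(a,b)$ for which $S_{a,b}$ is categorifiable over some field of
characteristic zero. We prove that the same list describes the pivotally
categorifiable rings in every odd characteristic, and find the smaller
list which occurs over perfect fields (Theorem \ref{weak}).

The difficulty, pointed out in \cite{EG}, lies in Ostrik's theorem
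\cite{O1} that the rule $X^2=1+nX$ has no categorification in
characteristic zero for $n\ge 2$. Etingof, Ostrik and Venkatesh
\cite[4.3]{EOV} asked whether this holds in characteristic $p$, and
proved it for braided categories. Recently Gelaki \cite{G} proved it for
$p\equiv 3 \bmod 4$, and for $n=2$, $p>2$. He uses the fact that a
counterexample must have global dimension zero, which by itself gives no
contradiction when $p$ divides $n^2+4$. We answer the question for
pivotal categories for all odd $p$ and all $n$. Without pivotality we
answer it for odd $p$ and $4\nmid n$, and for $p=2$ we answer it for
pivotal categories with $6\nmid n$ (Theorem \ref{main}). The remaining
cases are left open.

Instead of lifting the category to characteristic zero, we study its
$K$-theory ring spectrum at a prime different from $p$. Obstructions to
categorification in Hochschild cohomology with coefficients in the
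$K$-theory of the ground field go back to Davydov \cite{D}. What we add
are the circle-equivariant traces defined by objects of the Drinfeld
center, which refine the generalized Frobenius--Schur indicators of Ng
and Schauenburg \cite{NS}.

Section 2 collects elementary facts about categories of rank two. In
Section 3 we introduce the traces and treat the cases where the
Grothendieck ring is \'etale at $2$ or $3$. Section 4 deals with the main
case, $4\mid n$. The classification theorems are deduced in Section 5.

\section{Fusion categories of rank two}

In Sections 2--4, $\C$ is a fusion category over $k=\overline{\FF}_p$
with simple objects $\one,X$, where
$$
X\ot X=\one\oplus (V\ot X),\qquad n:=\dim V\ge 2 .
$$

\subsection{Rotations.}\label{rot}
Identify the double dual with the identity functor. Its tensor structure
then consists of a scalar on $\Hom(\one,X\ot X)$ and an operator $\delta$
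on $V$. By rescaling the isomorphism $X\cong X^{**}$ we make the scalar
equal to $1$. The quadruple dual is isomorphic to the identity tensor
functor \cite{ENO2}, so $\delta^2=\pm1$, and the double dual defines an
action of $\Z/4\Z$ on $\C$. The category is pivotal if and only if
$\delta=\pm 1$. In that case we normalize $\delta=1$; the pivotal
structure is spherical since $X^*\cong X$.

Let $\rho_m$ be the rotation operator on $\Hom(\one,X^{\ot m})$. Its
$m$-th power is the action of the double dual. Thus $\rho_2^2=1$ and
$\rho_3^3=\delta^{\pm1}$.

\subsection{The center.}
Let $\Zc$ be the Drinfeld center of $\C$, let $F:\Zc\to\C$ be the
forgetful functor, and let $I$ be its left adjoint. The objects $I(U)$
are projective, and $FI(U)=U\oplus (X\ot U\ot X)$. So in $\Gr(\C)$
\begin{equation}\label{ind}
FI(\one)=2+nX,\qquad FI(X)=(2+nX)X=n+(n^2+2)X .
\end{equation}
The letter $Y$ will denote a simple object of $\Zc$, and $P_Y$ its
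projective cover.

\begin{lemma}\label{center}
Suppose that $\C$ is pivotal.

(i) We have $\dim\C=0$ and $I(\one)=P_\one$. For $Y\ne\one$ we have
$F(Y)=m_YX$ for some $m_Y\ge1$.

(ii) We have $I(X)=\bigoplus_{Y\ne\one}m_YP_Y$, and some $m_Y$ is odd.

(iii) If $Y\neq\one$ is a composition factor of $I(\one)$, then $m_Y<n$.
\end{lemma}

\begin{proof}
A fusion category of nonzero dimension lifts to characteristic zero
\cite[Theorem 9.3]{ENO1}, so $\dim\C=0$ by \cite{O1}. Hence $\Zc$ is not
semisimple \cite{BV}, and $\one$ is not projective. Since $\Zc$ is
unimodular \cite{ENO2}, the socle of $P_Y$ is $Y$. So $[P_Y:Y]\ge2$
unless $Y$ is projective.

Write $I(\one)=P_\one\oplus Q$. By (\ref{ind}), $F(Q)$ does not contain
$\one$. Thus $\Hom(I(\one),Q)=0$ and $Q=0$. Adjunction now gives the rest
of (i) and the decomposition in (ii). We get
$$
n^2+2=\dim\End(I(X))=\sum_{Y,Y'\ne\one} m_Ym_{Y'}[P_Y:Y'] .
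$$
The left side is not divisible by $4$, so some $m_Y$ is odd. In (iii) the
object $Y$ is not projective, so $2m_Y^2\le n^2+2<2n^2$.
\end{proof}

\subsection{Determinants.}
The next proof combines the determinant of the pentagon equation
(cf.\ \cite{D}) with the order of $\rho_3$.

\begin{proposition}\label{det}
If $p$ is odd, then $n\not\equiv 2\bmod 4$.
\end{proposition}

\begin{proof}
Assume that $n\equiv2\bmod4$. Both bracketings of $X^{\ot3}$ expand to
$(V\ot\one)\oplus((k\oplus V^{\ot2})\ot X)$. Let $f_1,f_X$ be the
determinants of the associator on the two multiplicity spaces, and regard
them as an element $f\in\Gr(\C)\ot k^\times$. The three arrows on the
long side of the pentagon contribute $Xf$, $nf$, $Xf$, and each of the
other two contributes $nf$. In addition, the two expansions of
$(X\ot X)\ot(X\ot X)$ differ by the exchange of two copies of $V\ot X$
and by the flip of $V^{\ot 2}$ in the summand $V^{\ot2}\ot X^{\ot2}$.
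The flip has determinant $(-1)^{n(n-1)/2}=-1$, and $n$ is even. So the
two components of $(2X-n)f$ are
$$
f_X^2f_1^{-n}=-1,\qquad f_1^2f_X^n=1 .
$$
Hence $f_1^{2+n^2/2}=-1$.

On the other hand, $\rho_3$ is the composite of the associator (or its
inverse) with $1_V\ot\rho_2$. Therefore
$f_1^6=(\det\delta)^{\pm2}=1$. So every even power of $f_1$ is a cube
root of unity, a contradiction.
\end{proof}

\section{Traces on $K$-theory}

\subsection{The ring spectra.}
Fix $\ell\in\{2,3\}$ with $\ell\ne p$. Let $W$ be the ring of Witt
vectors of $\FF_{\ell^2}$, and let $\mathbb S_W$ be the corresponding
\'etale extension of the $\ell$-complete sphere spectrum. Put
$K:=K(k)\ot\mathbb S_W$, and let $E$ be its $\ell$-completion. We use the
following results of Quillen, Suslin and Atiyah \cite{Q,S,A}.

(a) We have $\pi_0K=W$. For $j\ge1$ we have $\pi_{2j}K=0$ and
$\pi_{2j-1}K\cong D:=W\ot\mathbb Q/\Z$. Canonically,
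$\pi_1K=W\ot k^\times$.

(b) The spectrum $E$ is connective complex $K$-theory with coefficients
in $W$, so $\pi_*E=W[\beta]$ with $\deg\beta=2$. The automorphism
$x\mapsto x^q$ of $k$, where $q$ is a power of $p$, multiplies $\beta$
by $q$.

(c) For a finite cyclic group $\Gamma$, the ring $E^0(B\Gamma)$ is the
complex representation ring of the Sylow $\ell$-subgroup, tensored with
$W$. The class of a $k\Gamma$-module is given by its Brauer character.

Put $\T_r:=\mathbb R/r\Z$ and $\T:=\T_1$. Since $B\T_r$ has only even
cells, (a) implies that
\begin{equation}\label{const}
K^0(B\T_r)=W,
\end{equation}
and the same holds for the Postnikov truncations of $K$.

The $K$-theory of stable categories is a lax symmetric monoidal functor
\cite{BGT}. On the derived categories of finite semisimple $k$-linear
categories it takes values in free $K(k)$-modules, and is monoidal. Hence
$$
R:=K(\C)\ot\mathbb S_W
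$$
is an associative $K$-algebra, free on $\one,X$, with
$$
A:=\pi_0R=W[X]/(X^2-nX-1).
$$
We put $R_E:=R\ot_KE$. All Hochschild constructions are relative to the
base ring, which is $W$, $K$, $E$ or one of their truncations.

\subsection{Definition of the traces.}
Recall that $\THH(R)$ is the realization of the cyclic bar construction
$[j]\mapsto R^{\ot(j+1)}$, and carries an action of $\T$. For
$\theta\in k^\times$ let $K(\theta)$ be the module $K$ with the action of
$\T=B\Z$ given by $\Z\to k^\times$, $1\mapsto\theta$. As $K$ is
$\ell$-local, $K(\theta)$ depends only on the $\ell$-primary part of
$\theta$. A \emph{$\theta$-trace} on $R$ is a $\T$-equivariant $K$-linear
map $\THH(R)\to K(\theta)$. A trace induces a linear function $A\to W$,
which we denote by the same letter.

Suppose that $\C$ is pivotal, and let $Y\in\Zc$ be simple. Consider the
functors
$$
(U_0,\dots,U_j)\mapsto\Hom_\C(\one,F(Y)\ot U_0\ot\dots\ot U_j).
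$$
The half-braiding and the pivotal structure make them compatible with the
faces, degeneracies and rotations of the cyclic bar construction of $\C$.
A full rotation acts by a scalar $\theta_Y$, which is the twist of $Y$
for a suitable choice of orientation (cf.\ \cite{NS}). Passing to
$K$-theory, we obtain a $\theta_Y$-trace $\tau_Y$. Put
$\lambda:=\tau_\one$, so that $\lambda(1)=1$ and $\lambda(X)=0$. Since
the twist is an automorphism of the identity functor of $\Zc$, all
composition factors of $P_Y$ have twist $\theta_Y$.

If $\C$ is not assumed to be pivotal, rotation replaces $U_j$ by its
double dual. For $Y=\one$ we then use the cyclic bar construction twisted
by the action of $\Z/4\Z$. It is indexed by the fourfold cover of the
cyclic category \cite{BHM}, and $\lambda$ is a $\T_4$-equivariant map
from its realization to $K$.

\subsection{Indicators.}\label{indic}
Let $\tau:\THH(R_E)\to E$ be $\T$-equivariant. It restricts to a
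$\Z/\ell\Z$-equivariant map $R_E^{\ot\ell}\to E$. Applying this map to
$x^{\ot\ell}$, for $x\in A$, gives an element of $E^0(B\Z/\ell\Z)$. Let
$\nu^\tau(x)\in W[\zeta_\ell]$ be its character value at the generator.
For pivotal $\C$, the number $\nu^\lambda(X)$ is the Brauer trace of
$\rho_\ell$.

The cross terms in $(x+y)^{\ot\ell}$ are induced from the trivial group,
so $\nu^\tau$ is additive. For the algebra $E$ itself the construction
gives a ring homomorphism $\varphi:W\to W[\zeta_\ell]$ with
$\varphi(w)\equiv w^\ell \bmod (1-\zeta_\ell)$. Thus $\varphi$ is the
Frobenius automorphism of $W$. In general
$\nu^\tau(wx)=\varphi(w)\nu^\tau(x)$ for $w\in W$, and $\nu^\tau$ is
$W$-linear in $\tau$.

\subsection{The \'etale case.}
The following proposition replaces the argument with the second Adams
operation used for symmetric categories in \cite[4.3]{EOV}.

\begin{proposition}\label{etale}
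Suppose that $\ell\nmid n$.

(i) If $\ell=2$, then $\C$ is pivotal.

(ii) If $\C$ is pivotal, then the Brauer trace of $\rho_\ell$ equals $n$.

In particular, if $p$ is odd then $n$ is even.
\end{proposition}

\begin{proof}
The polynomial $x^2-nx-1$ is irreducible modulo $\ell$. So $A=W\times W$
and $X=(d,d')$, where $\varphi$ exchanges $d$ and $d'$. \'Etale algebras
and their morphisms are determined by $\pi_0$, up to contractible choice
\cite[7.5]{L}. Hence $R\simeq K\times K$ with the trivial action of
$\Z/4\Z$, and its (twisted) cyclic bar construction realizes to
$K\times K$ with the trivial circle action. By (\ref{const}) we have
$\lambda=\lambda_1{\rm pr}_1+\lambda_2{\rm pr}_2$ as an equivariant map,
with $\lambda_i\in W$.

(i) The $\Z/4\Z$-equivariant object $X$ has a class in
$A\ot_WE^0(B\Z/4\Z)$. Let $x\in A[\sqrt{-1}]$ be its character value at
the generator. Then $x^2=1+tx$, where $t$ is the Brauer trace of
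$\delta^{\pm1}$. Since $\lambda$ is equivariantly constant and
$\Hom(\one,X)=0$, we also have $\lambda(x)=0$. Thus $x=cX$ for a scalar
$c$, and the equation gives $c^2=1$ and $t=cn$. As $t$ is a sum of $n$
roots of unity, $\delta=\pm1$.

(ii) We have $\nu^\lambda(X)=\lambda_1d'+\lambda_2d=\lambda(n-X)=n$.

The last assertion follows because $\rho_2=\pm1$ and $n\ge2$.
\end{proof}

\subsection{Characteristic two.}
Here we use a Tate construction, suggested by the Frobenius functor of
\cite{O2}.

\begin{proposition}\label{two}
If $p=2$ and $\C$ is pivotal, then $6\mid n$.
\end{proposition}

\begin{proof}
We have $0=\dim\C=n\dim X$, so $n$ is even. Assume that $3\nmid n$. By
Proposition \ref{etale} for $\ell=3$ we have $\rho_3=1$. Also $\rho_2=1$.
We will show that $\C$ is braided, which is impossible by
\cite[4.3]{EOV}.

Let $\Phi(U)$ be the Tate cohomology of the half-turn acting on
$\Hom(\one,U\ot U)$. After a Frobenius twist of scalars, $\Phi$ is a
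linear functor $\C\to\Vect$, with $\Phi(\one)=\Phi(X)=k$. Rotation gives
isomorphisms $\Phi(U\ot U')\cong\Phi(U'\ot U)$, natural and
multiplicative in $U'$. By the Yoneda lemma,
$\Phi=\Hom(\one,F(M)\ot-)$ for some $M\in\Zc$ with $F(M)=\one\oplus X$.
By Lemma \ref{center}(i), $M$ has a composition factor $Y$ with
$F(Y)=X$. Let $\sigma\in\Hom(\one,X^{\ot4})$ be the half-braiding of $Y$
with $X$.

For $f\in\Hom(\one,X^{\ot4})$, draw $f$ in an annulus, with one leg going
to each boundary circle and the other two (opposite) legs joined around
the annulus. This diagram acts on the line
$\Phi(X)=\Hom(\one,F(Y)\ot X)$ by the pairing $\langle\sigma,f\rangle$,
up to a fixed nonzero factor. By the definition of $\Phi$, it also acts
through its pullback to the double cover of the annulus. So
$\langle\sigma,f\rangle^2$ is a fixed multiple of the value of this
pullback, closed up by a cup and a cap.

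The space $\Hom(\one,X^{\ot4})$ is spanned by a pair of cups and by the
trees with two trivalent vertices labeled $v,w\in V$. For the pair of
cups, both $f$ and $\rho_4f$ give a single circle. For a tree, both give
a tetrahedron with labels $v,v,w,w$. These two tetrahedra have the same
value, since $\rho_3=1$ and the rotation group of the tetrahedron is
transitive on pairs of vertices. Thus
$\langle\sigma,f\rangle=\langle\sigma,\rho_4f\rangle$ for all $f$, and
$\sigma$ is invariant under a quarter turn.

A quarter turn exchanges the two strands of the crossing. So $\sigma$,
being natural and multiplicative in one argument, is so in the other as
well. Hence it defines a braiding on $\C$.
\end{proof}

\section{Multiplicities divisible by four}

In this section we assume that $p$ is odd, $\C$ is pivotal and $4\mid n$,
and derive a contradiction. We take $\ell=2$, and write $\bar\theta_Y$
for the $2$-primary part of $\theta_Y$.

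Choose $s\in W^\times$ with $s^2=1+n^2/4$; this is possible since
$1+n^2/4\equiv1\bmod4$. Put $g:=(X-n/2)/s$. Then $A=W[G]$, where
$G=\{1,g\}$ has order $2$. For $Y\ne\one$ we have
\begin{equation}\label{values}
\lambda(1)=1,\quad \lambda(g)=-\frac n{2s}\in 2W,\qquad
\tau_Y(1)=0,\quad \tau_Y(g)=\frac{m_Y}s .
\end{equation}
The normalized Hochschild complex of $A$ with coefficients in an
$A$-module $N$ is
$$
N\xrightarrow{0}N\xrightarrow{2g}N\xrightarrow{0}N\xrightarrow{2g}\cdots,
$$
where a cochain is identified with its value on $(g,\dots,g)$. In
particular $\HH^*(A,A)=A[u]/(2u)$ with $\deg u=2$, and
$\HH^{2j+1}(A,A\ot_W D)$ is the $2$-torsion of $A\ot_W D$.

\subsection{Comparison with pointed categories.}
Let $K[G]$ and $K^\omega[G]$ be the algebras attached as above to
$\Vect_G$ and $\Vect_G^\omega$, where $\omega$ is the nontrivial
$3$-cocycle. A subscript $j$ on a ring spectrum will denote its
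truncation to degrees $\le 2j$.

\begin{proposition}\label{compare}
One of the following holds, with the equivalence inducing the identity
on $A$.

(i) $R\simeq K[G]$.

(ii) $R_1\simeq K^\omega[G]_1$, and $\bar\theta_Y^2=-1$ whenever $m_Y$ is
odd.
\end{proposition}

\begin{proof}
We have $R_0=A$. Suppose that $j\ge1$ and that we are given an
equivalence $R_{j-1}\simeq K_{j-1}[G]$. The map $K_j\to K_{j-1}$ is a
square-zero extension by $\Sigma^{2j-1}D$. So the lifts of $R_{j-1}$ to
$K_j$ form a torsor over $\HH^{2j+1}(A,A\ot_WD)$; see \cite{DS},
\cite[7.4]{L}. Let
$$
\xi=\xi_0+\xi_1g,\qquad \xi_0,\xi_1\in D,\quad 2\xi_0=2\xi_1=0,
$$
be the difference between the lifts $R_j$ and $K_j[G]$.

Let $\tau$ be a $\theta$-trace on $R$, and truncate it to $R_{j-1}$. For
any lift $R'$ of $R_{j-1}$, the obstruction to lifting this truncated
trace to $R'$ is a class $o(R')\in H^{2j}(\THH(A)_{h\T},D)$. As $D$ is an
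injective $W$-module, this group is $\Hom_W({\rm HC}_{2j}(A),D)$. Clearly
$o(R_j)=0$.

We evaluate these classes on one cycle. The normalized cyclic complex of
$A$ is graded by $G$. Its component of degree $g$ has basis
$c_{2i}=g^{\ot(2i+1)}$ and $c_{2i-1}=1\ot g^{\ot(2i-1)}$, and the nonzero
Hochschild and Connes differentials are
$$
bc_{2i}=2c_{2i-1},\qquad Bc_{2i-2}=(2i-1)c_{2i-1}.
$$
Hence this component of ${\rm HC}_{2j}(A)$ is generated by the cycle
$$
\gamma_j=c_{2j}-\tfrac2{2j-1}c_{2j-2}+\cdots,
$$
which has coefficients in $\Z_{(2)}$.

Let $A_\xi$ be the $A_\infty$-deformation of $A$ over
$W\oplus\Sigma^{2j-1}D$ with $m_{2j+1}(g,\dots,g)=\xi$. The action of
$\xi$ on lifts consists of gluing with $A_\xi$ over $A$, followed by base
change along the action map $K_j\times_W(W\oplus\Sigma^{2j-1}D)\to K_j$.
The cyclic bar construction commutes with base change. So
$o(R_j)-o(K_j[G])$ is the obstruction to lifting $\tau:A\to W$ to a
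cyclic cocycle on $A_\xi$. This obstruction is the composite of $\tau$
with the term of the Hochschild differential involving $m_{2j+1}$. That
term kills the chains $c_i$ with $i<2j$, and sends $c_{2j}$ to
$\pm(2j+1)\xi$, since all cyclic permutations of $2j+1$ letters are even.
Therefore
\begin{equation}\label{obs}
(2j+1)\tau(\xi)=\pm\, o(K_j[G])(\gamma_j).
\end{equation}

The right side is easy to compute. The cyclic bar construction of $G$ is
the free loop space of $BG$. The homotopy orbit space of $\T$ on the
component of $g$ is $B\T_2$, and the twist by $\theta$ pulls back to the
twist by $\theta^2$ on it. If the $2$-primary part of $\theta^2$ is
trivial, then by (\ref{const}) the trace lifts on this component, and the
right side of (\ref{obs}) vanishes. For $j=1$ and any $\theta$, the right
side is $\tau(g)\ot\theta^2\in W\ot k^\times$, up to a unit of
$\Z_{(2)}$.

Taking $\tau=\lambda$ and using (\ref{values}), we get $\xi_0=0$ for
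every $j$. Now take $\tau=\tau_Y$ with $m_Y$ odd; such $Y$ exists by
Lemma \ref{center}. For $j=1$ we get $\xi_1=1\ot\bar\theta_Y^2$. Thus
$\bar\theta_Y^2=\pm1$, with the sign independent of $Y$. If the sign is
minus, then $\xi$ is the class of the associator $\omega$, and (ii)
holds. If it is plus, then (\ref{obs}) gives $\xi_1=0$ at every step. We
obtain compatible equivalences $R_j\simeq K_j[G]$ for all $j$, and hence
(i).
\end{proof}

\subsection{Hochschild cohomology.}
Let $\HH(R_E)$ be the spectrum of bimodule endomorphisms of $R_E$. The
ring $H:=\pi_0\HH(R_E)$ is commutative. The spectral sequence
$\HH^*(A,A)[\beta]\Rightarrow\pi_*\HH(R_E)$ is concentrated in even
degrees, so it collapses. Thus the odd homotopy groups of $\HH(R_E)$
vanish, and $\pi_{2i}\HH(R_E)=H\beta^i$ for $i\ge0$. Moreover, the ideals
$J^i:=\beta^i\pi_{-2i}\HH(R_E)$ form a complete filtration of $H$ with
$$
{\rm gr}\,H=A[u]/(2u).
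$$
In particular $H$ is local, and $J:=J^1$ is the kernel of $H\to A$.

An object $M\in\Zc$ defines a bimodule endofunctor of $\C$, and hence an
element $z_M\in H$ lifting $F(M)\in A$. By the additivity theorem,
applied to the $\C$-bimodule category of short exact sequences in $\C$,
the map $M\mapsto z_M$ is a ring homomorphism $\Gr(\Zc)\to H$. So each
$z_M$ is integral over $\Z$.

\begin{lemma}\label{H}
(i) The $W$-module $H$ is free of rank $4$, and $J^2=2J\ne0$.

(ii) The elements $z_{I(\one)}$ and $z_{I(X)}$ annihilate $J$, and do not
lie in $2H$.

(iii) The elements $z_Y$ span $H$ over $W$.
\end{lemma}

\begin{proof}
(i) First replace $\C$ by $\Vect_G$ or $\Vect_G^\omega$. Let $e\in H$ be
the class of the unit object with the half-braiding given by the sign
character. The leading term of $1-e$ is the first Chern class of this
character, which is $u$. Also $(1-e)^2=2(1-e)$. So
$\tilde u:=\beta^{-1}(1-e)\in\pi_{-2}$ satisfies
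$\beta\tilde u^2=2\tilde u$.

Modulo $\beta^2$, this relation involves only the algebra
$R_E\ot_EE_1$, which is the completion of $R_1$. Hence, by Proposition
\ref{compare}, for $\C$ itself there is a lift $v\in J$ of $u$ with
$v^2\equiv2v\bmod J^3$. It follows that multiplication by $2$ is a
bijection ${\rm gr}^iH\to{\rm gr}^{i+1}H$ for all $i\ge1$. So $J$ is free
of rank $2$ and $J^2=2J$.

(ii) The bimodule endofunctor defined by $I(U)$ factors through the free
bimodule category $\C\boxtimes\C$. So $z_{I(U)}$ factors through a
bimodule map $R_E\ot R_E\to R_E$. Such maps are classified by $A$, on
which $J$ acts by zero. Hence $Jz_{I(U)}=0$.

By (\ref{ind}), the images of $z_{I(\one)}$ and $z_{I(X)}$ in $A$ lie in
$2A^\times$. If one of these elements were $2y$ with $y\in H$, then $y$
would be a unit and $2J=0$, contrary to (i).

(iii) The span $H'$ of the $z_Y$ is a subring. It surjects onto $A$,
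since some $m_Y$ is odd. Choose $y\in H'$ lifting the unit $1+(n/2)X$.
Then $v':=z_{I(\one)}-2y\in H'\cap J$ satisfies $v'J=2J=J^2$, so $v'$
generates the $A$-module $J/J^2$. Thus $H=H'+J^2=H'+2H$, and $H'=H$ by
Nakayama's lemma.
\end{proof}

\subsection{Decomposition by twists.}
The pairing $\lambda(xy)$ on $A$ is perfect, so $\lambda$ identifies the
bimodule $R_E$ with its dual. Hence $z\mapsto\lambda z$ is an equivalence
from $\HH(R_E)$ to the spectrum $\mathcal M$ of $E$-linear maps
$\THH(R_E)\to E$. By construction, the map underlying $\tau_Y$ is
$\lambda z_Y$.

Choose a finite field $\FF_q$ over which $\C$, its pivotal structure and
all the objects $Y$ are defined. The map $x\mapsto x^q$ induces
compatible automorphisms $\psi$ of $E$ and $R_E$. They act trivially on
$A$ and fix all $z_Y$ and $\tau_Y$. Let $H_\theta$ be the $W$-span of the
$z_Y$ with $\bar\theta_Y=\theta$.

\begin{lemma}\label{weights}
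(i) A $\psi$-invariant element of $\pi_0\mathcal M^{h\T_r}$ is determined
by its image in $\pi_0\mathcal M$.

(ii) We have $H=\bigoplus_\theta H_\theta$.
\end{lemma}

\begin{proof}
(i) The group $\pi_0\mathcal M^{h\T_r}$ has a complete filtration with
quotients $H^{2i}(B\T_r,\pi_{2i}\mathcal M)\cong H\beta^i$, $i\ge0$. By
Lemma \ref{H}, these are torsion free and $\psi$ acts on them by $q^i$.
So there are no nonzero invariants of positive filtration.

(ii) Choose $r$ with $\theta_Y^r=1$ for all $Y$. The twists become
trivial on $\T_r$, so each $\tau_Y$ gives an invariant element of
$\pi_0\mathcal M^{h\T_r}$. By (i), any relation $\sum a_Yz_Y=0$ lifts to
the same relation among these elements. Restrict it to the kernel
$\Z/r\Z$ of $\T_r\to\T$, which acts trivially on $\mathcal M$. We obtain
$$
\sum a_Y\,\lambda z_Y\ot[\theta_Y]^{\pm1}=0\quad\text{in }\
\pi_0\mathcal M\ot_WE^0(B\Z/r\Z),
$$
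where $[\theta]$ is the character $1\mapsto\theta$. Characters with
distinct $2$-primary parts are linearly independent in $E^0(B\Z/r\Z)$. So
the sum of the $H_\theta$ is direct, and it equals $H$ by Lemma
\ref{H}(iii).
\end{proof}

\subsection{The contradiction.}

\begin{proposition}\label{four}
If $p$ is odd and $\C$ is pivotal, then $4\nmid n$.
\end{proposition}

\begin{proof}
We exclude both alternatives of Proposition \ref{compare}.

{\bf Case 1.} $R\simeq K[G]$. The four simple objects of the center of
$\Vect_G$ give elements $1,e,\mu,e\mu$ of $H$, with $e^2=\mu^2=1$. They
lie over $1,1,g,g$ and have twists $1,1,1,-1$. They span $H$ modulo
$J^2=2J$, so they form a basis. Let $\lambda^0$ be the trace defined by
the unit object of $\Vect_G$. The four objects give traces with
underlying maps $\lambda^0,\lambda^0e,\lambda^0\mu,\lambda^0e\mu$.

The automorphisms $\psi$ of $R_E$ coming from $\C$ and from $\Vect_G$ are
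homotopic. Indeed, they agree on $E$ and on $A$, and the successive
obstructions to a homotopy lie in $\HH^{2j+1}(A,A)=0$. So Lemma
\ref{weights} and its proof apply to the traces coming from both
categories together. It follows that $\lambda H_1$ lies in the span of
$\lambda^0,\lambda^0e,\lambda^0\mu$, that
$\lambda H_{-1}\subseteq W\lambda^0e\mu$, and that all other $H_\theta$
vanish. In particular
$$
\lambda=\lambda^0w,\qquad w=w_0+w_1e+w_2\mu,\qquad w_i\in W.
$$
By Lemma \ref{weights}(i), this expression of $\lambda$ as a linear
combination of three traces holds $\T$-equivariantly.

By (\ref{values}) we have $w_0+w_1=1$ and $sw_2=-n/2$. The indicators of
the three traces are $1,1,0$ on the element $1$, and $1,-1,0$ on $g$. Put
$\varepsilon:=\nu^\lambda(X)=\pm1$. Since $X=n/2+sg$, Subsection
\ref{indic} gives
$$
\varepsilon=n/2+\varphi(s)(w_0-w_1),\qquad\text{where }\varphi(s)=\pm s .
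$$
Consequently one of the two homomorphisms $\chi:H\to W$ with
$\chi(e)=-1$ satisfies $\chi(w)=\pm(n-\varepsilon)/s$.

Suppose that $\bar\theta_Y=-1$. By (\ref{values}) we have
$wz_Y=(m_Y/s)e\mu$. So $\chi(z_Y)=\pm m_Y/(n-\varepsilon)$. This is an
algebraic integer, and hence
\begin{equation}\label{big}
m_Y\ge n-1 .
\end{equation}

Now consider $wz_{I(X)}$. It is annihilated by $1-e\in J$, so its
coefficients at $\mu$ and $e\mu$ are equal. Their sum is
$\lambda(FI(X)g)=(n^2+2-n^2/2)/s=2s$, so both equal $s$. Expanding $I(X)$
into composition factors, we find
$$
\sum_{\bar\theta_Y=-1}[I(X):Y]\,m_Y=s^2=1+\frac{n^2}4 .
$$
The sum is therefore nonempty, and $[I(X):Y]\ge m_Y$ by Lemma
\ref{center}(ii). By (\ref{big}) we get $(n-1)^2\le1+n^2/4$, which is
false for $n\ge4$.

{\bf Case 2.} $\bar\theta_Y^2=-1$ whenever $m_Y$ is odd. Fix $Y_0$ with
$m_{Y_0}$ odd, and put $\theta:=\bar\theta_{Y_0}\ne1$. All the $z_Y$ are
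nonzero, as their images in $A$ are. So $H_1$ has rank at most $3$. It
has rank at least $2$, since it contains $1$ and $z_{I(\one)}$.

Suppose that the rank is $3$. Then $H=H_1\oplus H_\theta$, and $H_\theta$
has rank $1$. The numbers $m_Y$ with $\bar\theta_Y=1$ are even. So by
Lemma \ref{center}(ii) we can write $I(X)=Q\oplus Q'\oplus Q'$, where all
composition factors $Y$ of $Q$ have $\bar\theta_Y=\theta$. Then $F(Q)=cX$,
and $c$ is even by (\ref{ind}). Thus $z_Q=(c/m_{Y_0})z_{Y_0}\in2H$, and
$z_{I(X)}\in2H$. This contradicts Lemma \ref{H}(ii).

Suppose that the rank is $2$. Then $H_1\to A$ is injective. So for every
composition factor $Y\ne\one$ of $I(\one)$ we have
$$
nz_Y=m_Y(z_{I(\one)}-2).
$$
Hence $z_Y$ acts on $J$ by the scalar $-2m_Y/n$, which must be an
algebraic integer. By Lemma \ref{center}(iii) we get $m_Y=n/2$. But then
$z_{I(\one)}=2+2z_Y\in2H$, again contradicting Lemma \ref{H}(ii).
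\end{proof}

\section{Categorification of weak fusion rings of rank two}

\subsection{Algebraically closed fields.}

\begin{theorem}\label{main}
Let $\C$ be a fusion category over an algebraically closed field of
characteristic $p>0$, with simple objects $\one,X$ and
$X\ot X=\one\oplus nX$.

(i) If $p$ is odd and $\C$ is pivotal, then $n\le1$.

(ii) If $p$ is odd, then $n=1$ or $4\mid n$.

(iii) If $p=2$ and $\C$ is pivotal, then $n=1$ or $6\mid n$.
\end{theorem}

\begin{proof}
Rigid associativity constraints for a given fusion rule, with or without
a pivotal structure, form a scheme of finite type over $\FF_p$. So we may
assume that the field is $\overline{\FF}_p$. Now (ii) follows from
Propositions \ref{det} and \ref{etale}, (i) from (ii) and Proposition
\ref{four}, and (iii) from Proposition \ref{two}.
\end{proof}

\subsection{The rings $S_{a,b}$.}
Let $a\ge1$ and $b\ge0$. A categorification of $S_{a,b}$ over a field
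$k_0$ means a semisimple rigid tensor category over $k_0$ with this
Grothendieck ring, such that $\End(\one)=k_0$ and $\End(X)$ is a
separable algebra. The last condition is automatic if $k_0$ is perfect.
From now on $\ell$ denotes an arbitrary prime.

\begin{theorem}\label{weak}
Let $p$ be an odd prime.

(i) The ring $S_{a,b}$ has a pivotal categorification over some field of
characteristic $p$ if and only if $(a,b)=(1,1)$ or
\begin{equation}\label{list}
a=\ell^{2m}(\ell^j-1),\qquad b=\ell^m(\ell^j-2)
\end{equation}
for a prime $\ell$ and integers $m\ge0$, $j\ge1$.

(ii) The field can be chosen perfect, except precisely when (\ref{list})
holds with $\ell=p$ and $m>0$.

(iii) Statements (i) and (ii) hold without the word ``pivotal'', unless
$(a,b)=(h^2,hn)$ with $h,n$ positive integers and $4\mid n$. They hold as
stated for $p=2$, unless $(a,b)=(h^2,hn)$ with $h,n$ positive integers
and $6\mid n$.
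\end{theorem}

\begin{proof}
The proof of necessity is the descent argument of \cite{EG}, with Theorem
\ref{main} in place of Ostrik's theorem. Over the separable closure of
$k_0$ we have $X=h\bigoplus_{i\in O}X_i$, where $O$ is a Galois orbit of
split simple objects. The obstruction to descending $X_i$ to the fixed
field of its stabilizer is a Brauer class $\alpha_i$ of index $h$. These
classes add under tensor product, in the sense that a Galois-stable
simple summand of multiplicity one in a product of two stable simple
objects has the sum of their classes.

{\bf Case 1.} The $X_i$ are not invertible. We first show that $|O|=1$,
by the argument credited to Thornton in \cite{EG}. The $X_i$ have a common
Frobenius--Perron dimension $d$. If $i\ne i'$, then decomposing
$X_i\ot X_{i'}^*$ shows that $d$ is an integer. Decomposing
$X_i\ot X_i^*$ then gives $d\mid d^2-1$, so $d=1$, a contradiction.

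Thus $O=\{1\}$ and $X_1\ot X_1=\one\oplus nX_1$ with $n\ge1$, so
$(a,b)=(h^2,hn)$. Under each of our sets of hypotheses, Theorem
\ref{main} gives $n=1$. Then $2\alpha_1=\alpha_1$, so $h=1$ and
$(a,b)=(1,1)$.

{\bf Case 2.} The $X_i$ are invertible. Together with $\one$ they form a
finite group whose automorphisms are transitive on nonidentity elements.
Such a group is elementary abelian, of some order $\ell^j$. We have
$\ell\alpha_i=0$. The index and the order of a Brauer class have the same
prime divisors \cite{GS}, so $h=\ell^m$. This gives (\ref{list}). The
Brauer group of a perfect field of characteristic $p$ has no $p$-torsion,
so $m=0$ if $k_0$ is perfect and $\ell=p$.

We turn to existence, in any characteristic $p$. The Fibonacci category
is defined over $\Z[(1+\sqrt5)/2]$, and its reduction is a pivotal
categorification of $S_{1,1}$. For (\ref{list}) we give a construction
which uses no roots of unity, and so covers $\ell=p$.

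Put $U:=\FF_{\ell^j}$ and $\Gamma:=U^\times$. Choose a Galois extension
$L_1/L_0$ of fields of characteristic $p$ with group
$\Sigma=(\Z/\ell\Z)^m$. Let
$$
L:=L_1(x_{i,\gamma}:\ 1\le i\le m,\ \gamma\in\Gamma).
$$
Let $\Sigma$ act on the coefficients and $\Gamma$ by translation of the
second index, and put $k_0:=L^{\Sigma\times\Gamma}$. Choose an
$\FF_\ell$-linear function $t:U\to\FF_\ell$ with $t(1)=1$, and regard its
values as integers in $[0,\ell-1]$. The monomials
$$
w_i(u):=\prod_{\gamma\in\Gamma}x_{i,\gamma}^{\,t(\gamma^{-1}u)}
$$
satisfy $\gamma(w_i(u))=w_i(\gamma u)$. There are unique Laurent
monomials $c_i(u,v)$ with
$$
w_i(u+v)=c_i(u,v)^\ell\,w_i(u)w_i(v).
$$
By uniqueness, $c_i$ is a $\Gamma$-equivariant symmetric $2$-cocycle.

Consider finite-dimensional $U$-graded $L$-vector spaces $N$ with the
following structure. The group $\Gamma$ acts semilinearly, with
$\gamma N_u=N_{\gamma u}$. There are operators $\sigma_1,\dots,\sigma_m$
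which preserve the grading, commute with each other and with $\Gamma$,
are semilinear for the $m$ generators of $\Sigma$, and satisfy
$\sigma_i^\ell=w_i(u)$ on $N_u$. Let $\sigma_i$ act on $N_u\ot_LN'_v$ by
$c_i(u,v)\,\sigma_i\ot\sigma_i$, and let $\Gamma$ act diagonally. This
defines a rigid symmetric, hence pivotal, tensor category over $k_0$.

By Galois descent, objects of degree $0$ are multiples of $\one$. An
object with $N_0=0$ is determined by $N_1$, which is an arbitrary module
over the crossed product
$L\langle\sigma_1,\dots,\sigma_m\rangle/(\sigma_i^\ell-w_i(1))$. The
variable $x_{i,1}$ occurs in $w_i(1)$ with exponent $1$. So this algebra
is a central localization of the skew Laurent polynomial ring in
$\sigma_1,\dots,\sigma_m$ over $L_1(x_{i,\gamma}:\gamma\ne1)$. It is
therefore a division algebra, with center $L^\Sigma$ and dimension
$\ell^m$ over $L$.

Thus the category is semisimple with one further simple object $X$, whose
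component in each nonzero degree has dimension $\ell^m$. Counting graded
dimensions in $X\ot X$ gives (\ref{list}). If $p\nmid\ell^m$, then $X$
remains simple over the perfect closure of $k_0$, which completes the
proof.
\end{proof}

\begin{remark}
We do not know whether the exceptions in Theorem \ref{weak}(iii) are
necessary. For $p\equiv3\bmod4$ they are not, by \cite{G}. For
$p\equiv1\bmod 4$, removing them is equivalent to showing that every
fusion category of rank two over $\overline{\FF}_p$ is pivotal. This
needs an argument specific to small rank, since non-pivotal fusion
categories exist \cite{LZ}. For $p=2$ the method of Section 4 does not
apply, as the higher $K$-groups of $\overline{\FF}_2$ vanish at the
prime $2$.
\end{remark}

\end{document}
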